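\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Id}{{\rm Id}}
\newcommand{\one}{{\bf 1}}
\newcommand{\h}{{\rm h}}
\newcommand{\res}{\,\llcorner\,}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\title[Critical points of the Ambrosio-Tortorelli functional]{Critical points of the Ambrosio-Tortorelli functional in any dimension without convergence of the energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study critical points of the Ambrosio-Tortorelli functional in dimension $N\ge 2$, assuming only that their energies and sup norms stay bounded. We prove that the phase-field energy is asymptotically equi-partitioned and concentrates on an $(N-1)$-rectifiable set. The limit satisfies the inner variation equation of the Mumford-Shah functional, with a multiplicity, up to the first variation of a varifold of codimension two. The mass of this varifold is exactly the defect in the weak Neumann condition, and the multiplicity is an integer wherever this defect is absent. Earlier results in dimension $N\ge2$ assumed convergence of the energy or, in the plane, of its phase-field part.
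\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded Lipschitz open set. The Mumford-Shah functional
$$MS(u)=\int_\Omega|\nabla u|^2\,dx+\HH^{N-1}(J_u),\qquad u\in SBV^2(\Omega),$$
originates in image segmentation \cite{MS} and is the anti-plane case of the variational model of brittle fracture \cite{FM}. In computations, the jump set $J_u$ is usually replaced by a thin layer in which a phase field $v$ drops from $1$ to $0$. This leads to the functional of Ambrosio and Tortorelli \cite{AT},
$$AT_\e(u,v)=\int_\Omega(\eta_\e+v^2)|\nabla u|^2\,dx+\int_\Omega\Big(\e|\nabla v|^2+\frac{(1-v)^2}{4\e}\Big)dx,\qquad 0<\eta_\e\ll\e .$$
It $\Gamma$-converges to $MS$, which settles the behaviour of minimizers. However, $AT_\e$ is not convex, and the alternate minimization algorithm is only known to produce critical points \cite{Bou}. One therefore wants to know what critical points of bounded energy converge to.

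For the scalar Allen-Cahn functional the answer is the theorem of Hutchinson and Tonegawa \cite{HT}: the two terms of the energy become equal, and the energy concentrates on a stationary integral varifold. The proof rests on a Modica-type inequality \cite{Mod} and on the resulting monotonicity formula. These tools are in general lost for systems; see \cite{Bet} for the planar vectorial Allen-Cahn equation. For $AT_\e$, the elastic energy enters the monotonicity formula with the wrong sign.

Critical points of $AT_\e$ are well understood when $N=1$ \cite{FLS,Le}. For $N\ge2$, Babadjian, Millot and Rodiac \cite{BMR} proved that the limit $u$ is critical for inner variations of $MS$ if $AT_\e(u_\e,v_\e)\to MS(u)$. Babadjian, Rakovsky and Rodiac \cite{BRR} showed that for $N=2$ it suffices that the phase-field energy converges to the length of the jump set. In both works, equi-partition and rectifiability are consequences of the convergence hypothesis.

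In this article we derive these properties from the equations, in every dimension, and we identify the equation satisfied by the limit (Theorem \ref{thm1}). No convergence of any part of the energy is assumed. We first fix some notation.

\subsection*{Linear algebra}
The eigenvalues of a symmetric matrix are written $\lambda_1\le\dots\le\lambda_N$, and $A:B=\Tr(A^TB)$. The sum $\lambda_1+\lambda_2$ is the least trace on a $2$-plane, hence a concave function of the matrix.

\subsection*{Measures}
The Lebesgue measure of $F$ is $\LL^N(F)$ or $|F|$. We identify an integrable function $f$ with $f\LL^N$ and write $f(F)=\int_Ff$. Cubes have sides parallel to the axes, $\ell(Q)$ is the side of $Q$, $\lambda Q$ is the concentric dilate, and $Q_r(x)$ is the open cube of centre $x$ and side $r$. We use the content
$$\h(F)=\inf\Big\{\sum_i\ell(Q^i)^{N-1}:\ \Big|F\setminus\bigcup_iQ^i\Big|=0\Big\},$$
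the infimum being over countable families of cubes.

\subsection*{Functional spaces}
For $BV$ and $SBV$ we follow \cite{AFP}. The approximate gradient of $u$ is $\nabla u$, and $D^ju$ is the jump part of $Du$. The space $SBV^2(\Omega)$ consists of those $u\in SBV(\Omega)$ with $MS(u)<\infty$.

\subsection*{Varifolds}
Let $\mathbf G_k$ be the set of orthogonal projections of rank $k$. A $k$-varifold is a nonnegative Radon measure $V$ on $\Omega\times\mathbf G_k$. It need not be rectifiable. Its mass $\|V\|$ is its projection on $\Omega$, and its first variation is $\delta V(X)=\int A:DX(x)\,dV(x,A)$. Note that $\delta V=0$ if $k=0$.

\section{Formulation of the problem and statements of the main results}

Throughout, $N\ge2$, $\e\to0$ along a sequence, and $\eta_\e>0$ satisfies $\eta_\e/\e\to0$. We write $a_\e=\eta_\e+v_\e^2$.

\begin{definition}
A critical point of $AT_\e$ is a smooth solution, with $0\le v_\e\le1$, of
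\begin{equation}\label{EL}
\dive(a_\e\nabla u_\e)=0,\qquad -\e\Delta v_\e+\frac{v_\e-1}{4\e}+v_\e|\nabla u_\e|^2=0\qquad\text{in }\Omega .
\end{equation}
\end{definition}

Our standing assumption is
\begin{equation}\label{bound}
\sup_\e\big(AT_\e(u_\e,v_\e)+\|u_\e\|_{L^\infty(\Omega)}\big)<\infty .
\end{equation}
For weak solutions of the Dirichlet problem considered in \cite{BMR,BRR}, smoothness and the pointwise bounds are automatic \cite[Theorem 1.1 and Lemma 3.1]{BMR}. In that setting \eqref{bound} is just the energy bound.

We denote the potential, the phase-field density, the discrepancy and the total density by
$$W_\e=\frac{(1-v_\e)^2}{4\e},\quad p_\e=\e|\nabla v_\e|^2+W_\e,\quad \xi_\e=\e|\nabla v_\e|^2-W_\e,\quad e_\e=a_\e|\nabla u_\e|^2+p_\e .$$
By \eqref{EL}, the stress-energy tensor
$$T_\e=e_\e\Id-2a_\e\nabla u_\e\otimes\nabla u_\e-2\e\nabla v_\e\otimes\nabla v_\e$$
is divergence free. The optimal profile across an affine hyperplane $\Pi$ is $q_\Pi=1-\exp(-\dist(\cdot,\Pi))$.

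\begin{theorem}\label{thm1}
Let $(u_\e,v_\e)$ be critical points of $AT_\e$ satisfying \eqref{bound}. Along a subsequence, $(u_\e,v_\e)\to(u,1)$ in $[L^2(\Omega)]^2$, where $u\in SBV^2(\Omega)$ and $\dive(\nabla u)=0$, and the following holds.
\begin{enumerate}
\item[(i)] {\rm(Equi-partition.)} $\xi_\e\to0$ in $L^1_{\rm loc}(\Omega)$. Moreover, for all $s>0$ and $\Omega'\Subset\Omega$,
$$p_\e\Big(\Big\{x\in\Omega':\ \inf_\Pi\ \sup_{|y|<2}|v_\e(x+2\e y)-q_\Pi(y)|\ge s\Big\}\Big)\to0 .$$
\item[(ii)] {\rm(Rectifiability.)} $p_\e\overset{\star}{\wto}\mu=\theta\,\HH^{N-1}\res K$, where $K\supset J_u$ is countably $\HH^{N-1}$-rectifiable, $\theta>0$ on $K$, and $\theta\ge1$ on $J_u$.
\item[(iii)] {\rm(Limit equation.)} $a_\e|\nabla u_\e|^2\overset{\star}{\wto}|\nabla u|^2+\sigma$, where
\begin{equation}\label{sigma}
\sigma=\dive(u\nabla u)-|\nabla u|^2\ge0 .
\end{equation}
There is an $(N-2)$-varifold $V$ with $\|V\|=\sigma$ such that, for all $X\in C^1_c(\Omega;\R^N)$,
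\begin{equation}\label{limit}
\int_\Omega\big(|\nabla u|^2\Id-2\nabla u\otimes\nabla u\big):DX\,dx+\int_K\theta\,(\Id-\nu\otimes\nu):DX\,d\HH^{N-1}+\delta V(X)=0 ,
\end{equation}
where $\nu$ is the approximate unit normal to $K$.
\item[(iv)] {\rm(Integrality.)} $\theta$ is an integer at $\mu$-a.e.\ point where $d\sigma/d\mu=0$.
\end{enumerate}
\end{theorem}

The first two terms of \eqref{limit} form the inner variation of the Mumford-Shah energy with the crack counted with multiplicity $\theta$. The third has the form met in Ginzburg-Landau theory \cite{AS,BBO}. It disappears in two cases.

First, it is zero when $N=2$. Thus, in the interior, the convergence hypothesis of \cite{BRR} serves only to ensure that $K=J_u$ and $\theta=1$.

Second, the equation $\sigma=0$ is the weak form of the Neumann condition on $J_u$ proposed in \cite[Remark 4.2]{BRR}. It holds whenever $u$ is critical for outer variations, as one sees by testing with $\zeta u$, $\zeta\in C^\infty_c(\Omega)$. Hence, in any dimension, a limit that is critical for outer variations is also critical for inner variations, with integer multiplicity.

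We do not prove that $\sigma$ always vanishes, and we do not study the boundary. By \eqref{sigma}, $\sigma$ is dominated by a nonnegative measure in $H^{-1}(\Omega)$, so it does not charge sets of finite $\HH^{N-2}$ measure. In particular $V$ has no rectifiable part. Our second result gives a sufficient condition for its vanishing.

\begin{theorem}\label{thm2}
In the setting of Theorem \ref{thm1}, assume that $\mu=\HH^{N-1}\res J_u$ and that, for some $\Lambda$, $e_\e(B_r(x))\le\Lambda r^{N-1}$ for all $\e$ and all balls $B_r(x)\subset\Omega$. Then $\sigma=0$. Consequently $\sqrt{a_\e}\nabla u_\e\to\nabla u$ in $L^2_{\rm loc}(\Omega)$, and $u$ is critical for compactly supported inner variations of $MS$.
\end{theorem}

The heart of the paper is (i). Since no pointwise bound on $\xi_\e$ is available, we argue geometrically. At scale $\e$, a critical point is a harmonic map with potential into a simply connected surface of negative curvature. The convexity of the distance on this surface implies that a region carrying no elastic stress is mean convex in a nonlocal sense. By sliding balls inside such a region, we find many boundary points near which $v_\e$ is the optimal profile. On the other hand, suppose that the profile fails on a set carrying a definite amount of energy. We then construct a large stress-free region close to that set, whose boundary contains too few such points.

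Section \ref{sec3} contains preliminary estimates. The main one, Proposition \ref{thin}, replaces the monotonicity formula. Section \ref{sec4} proves (i). Section \ref{sec5} deduces the rest of Theorem \ref{thm1}, and Section \ref{sec6} proves Theorem \ref{thm2}.

\section{Preliminary results}\label{sec3}

The compactness and lower bound results of \cite{AT} (see also \cite[Lemma 3.1]{BRR}, whose proof does not use the dimension) give a subsequence and $u\in SBV^2(\Omega)\cap L^\infty(\Omega)$ such that $(u_\e,v_\e)\to(u,1)$ in $L^2$ and
\begin{equation}\label{comp}
\sqrt{a_\e}\nabla u_\e\wto\nabla u,\quad a_\e\nabla u_\e\wto\nabla u\ \text{ in }L^2,\qquad p_\e\overset{\star}{\wto}\mu\ge\HH^{N-1}\res J_u .
\end{equation}
In particular $\dive(\nabla u)=0$. Testing the first equation of \eqref{EL} with $\zeta u_\e$ shows that $a_\e|\nabla u_\e|^2\overset{\star}{\wto}\dive(u\nabla u)$, and $\sigma\ge0$ by lower semicontinuity. This proves \eqref{sigma}. We may also assume that $T_\e\overset{\star}{\wto}T$, and we set $E=|\nabla u|^2+\sigma+\mu$, the limit of $e_\e$.

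We often use the cut-off $\chi(v)=\min\{(4v-1)_+,1\}$, which satisfies
\begin{equation}\label{chi}
\chi(v_\e)\le2\sqrt{a_\e},\qquad|\nabla\chi(v_\e)|\le8(1-v_\e)|\nabla v_\e|\le8p_\e .
\end{equation}

\begin{lemma}\label{tails}
Let $O\subset\Omega$ be open, $\zeta\in C^1_c(O;[0,1])$ and $0<s<1/4$. Then
$$\int_{\{v_\e>1-s\}}\zeta p_\e+\int_{\{v_\e<s\}}\zeta\,\e|\nabla v_\e|^2\le\big(6s+2\e\|\nabla\zeta\|_\infty\big)\,e_\e(O).$$
\end{lemma}

\begin{proof}
We drop the index $\e$. If $\beta$ is Lipschitz and $|\beta(v)|\le1-v$, testing the second equation of \eqref{EL} with $\zeta\beta(v)$ gives
$$\Big|\int\zeta\Big(\beta'(v)\,\e|\nabla v|^2-\beta(v)\frac{1-v}{4\e}+\beta(v)v|\nabla u|^2\Big)\Big|\le\e\|\nabla\zeta\|_\infty\,e(O).$$
For the first term, take $\beta(v)=\min\{\frac s{1-s}v,\,1-v\}$. For the second, take $\beta(v)=(s-v)_+-4s(\frac12-v)_+$, which satisfies $-4s(1-v)\le\beta(v)\le0$.
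\end{proof}

In the \emph{stretched variables} $y=x/2\e$ and $U=u_\e/\sqrt\e$, with $z=1-v$, the system reads
\begin{equation}\label{S}
\dive(a\nabla U)=0,\qquad\Delta v=v|\nabla U|^2-z,\qquad a=\eta+v^2 .
\end{equation}
Its energy density is $\mathsf e=a|\nabla U|^2+|\nabla v|^2+z^2=4\e e_\e$. By \eqref{bound},
$$\int\mathsf e\,dy\le C\e^{1-N},\qquad \sqrt\eta\,\|U\|_\infty\to0 .$$

The analogy with harmonic maps was used in \cite{BMR} to prove regularity at fixed $\e$. We use the sign of the curvature, in the manner of Eells and Sampson \cite{ES}.

\begin{lemma}\label{grad}
Let $(U,v)$ solve \eqref{S} in an open set $O$, with $0\le v\le1$, $0<\eta\le1$ and $\sqrt\eta\,|U|\le1$. Then $\mathsf e\le C(N)$ at all points at distance at least $2$ from $\partial O$. Moreover, for every $y_0\in O$ there is a function $d$ with $|\nabla d|^2\le\mathsf e$, $\Delta d\ge-1$ in $\mathcal D'(O)$, and
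\begin{equation}\label{dist}
1-v\le d\le\min\big\{1+v+2\sqrt\eta\,\|U\|_\infty,\ 1-v+2|U-U(y_0)|\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Equip $\R^2$ with the complete metric $dv^2+(\eta+v^2)\,dU^2$, whose curvature is $-\eta/(\eta+v^2)^2$. The system \eqref{S} says that the tension field of $\psi=(v,U)$ equals $\nabla F(\psi)$, where $F=(1-v)^2/2$. Let $d$ be the distance from $\psi$ to the point $(1,U(y_0))$. The lower bound in \eqref{dist} is clear. The upper bounds follow by moving along coordinate lines, changing $U$ at $v=0$ or at $v=1$.

On a Cartan-Hadamard manifold, the distance to a point is convex, and half its square has Hessian at least the metric. Since $|\nabla F(\psi)|\le1$ and $d\le4$, we get $\Delta d\ge-1$ and $\frac12\Delta d^2\ge|D\psi|^2-4$. The latter bounds $\int_{B_1}|D\psi|^2$ whenever $B_2\subset O$. Bochner's formula gives
$$\tfrac12\Delta|D\psi|^2\ge\sum_i\nabla^2F(\partial_i\psi,\partial_i\psi)=\Delta(F\circ\psi)-|\nabla F(\psi)|^2 .$$
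Thus $\Delta(|D\psi|^2-z^2)\ge-2$, and the mean value inequality bounds $\mathsf e=|D\psi|^2+z^2$ at the centre of the ball.
\end{proof}

In particular $v$ is uniformly Lipschitz in the stretched variables, so that
\begin{equation}\label{nondeg}
z(y)\ge s\quad\Longrightarrow\quad\int_{B_1(y)}z^2\ge c(N,s).
\end{equation}

Next we recall a relative form of Gustin's boxing inequality \cite{Gus}.

\begin{lemma}\label{box}
If $\varphi\in BV(Q)$ and $|\{\varphi\ge1/2\}|\ge c_0|Q|$, then $\h(\{\varphi=0\})\le C(N,c_0)|D\varphi|(Q)$.
\end{lemma}

\begin{proof}
By the coarea formula, some set $A=\{\varphi<t\}$ with $0<t<1/2$ has perimeter at most $2|D\varphi|(Q)$ in $Q$. If $|A|\ge|Q|/2$, cover $A$ by $Q$. Otherwise, cover almost all of $A$ by the maximal dyadic subcubes having a child in which $A$ has density at least $1/2$. In these cubes the density of $A$ lies between $2^{-N-1}$ and $1/2$. In both cases, apply the relative isoperimetric inequality in each covering cube and sum.
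\end{proof}

\begin{definition}
A triple $(T,e,W)$ of integrable functions on an open set, with $T$ symmetric matrix valued, is {\rm admissible} if
$$\dive T=0,\qquad-e\,\Id\le T\le e\,\Id,\qquad\lambda_1(T)+\lambda_2(T)\ge2W\ge0 .$$
\end{definition}

The triple $(T_\e,e_\e,W_\e)$ is admissible, because $T_\e=e_\e\Id-2G_\e$ with $G_\e\ge0$ and $\Tr G_\e=e_\e-W_\e$. Admissibility is preserved by dilations and by multiplication by positive constants. The inequalities are preserved by integration. In particular, for every measurable set $F$,
\begin{equation}\label{l2}
W(F)\le\lambda_2(T(F))\le e(F),\qquad T(F)\ge-\lambda_2(T(F))\,\Id .
\end{equation}

The following is Allard's strong constancy lemma \cite{All}, with errors that may be small only on average over small cubes.

\begin{lemma}\label{const}
Let $(T_n,e_n,W_n)$ be admissible in $Q_1$, with $e_n(Q_1)$ bounded. Let $M$ be a symmetric matrix, and let $\pi$ be the orthogonal projection onto a hyperplane spanned by eigenvectors of $M$ with positive eigenvalues. Assume that there are families $\mathcal F_n$, possibly empty, of disjoint subcubes of $Q_1$ such that
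$$\sum_{Q\in\mathcal F_n}\ell(Q)^{N-1}+\int_{Q_1\setminus\bigcup\mathcal F_n}|T_n-Me_n|+\sum_{Q\in\mathcal F_n}|T_n(Q)-Me_n(Q)|\to0 .$$
Then, for $\zeta\in C^1_c(Q_1)$, a subsequence of the functions $f_n=\pi_\#(\zeta e_n)$ converges in measure and in the sense of distributions, to the same function.
\end{lemma}

\begin{proof}
Let $A$ be the restriction of $M$ to the hyperplane. Testing $\dive T_n=0$ with $\zeta\,Y\circ\pi$, where $Y$ is tangent to the hyperplane, gives $\nabla f_n=g_n+\dive R_n$ with
$$g_n=A^{-1}\pi_\#(\pi T_n\nabla\zeta),\qquad R_n=-A^{-1}\pi_\#\big(\zeta\,\pi(T_n-Me_n)\pi\big).$$
Hence
$$f_n=(1-\Delta)^{-1}(f_n-\dive g_n)-\mathcal KR_n,\qquad \mathcal K=(1-\Delta)^{-1}\dive\dive .$$
The first term is a sum of convolutions of $L^1$-bounded sequences with fixed $L^1$ kernels, so it is precompact in $L^1_{\rm loc}$. It remains to show that $\mathcal KR_n\to0$ in both senses. The identity shows that the distribution $\mathcal KR_n$ is an $L^1$ function. By mollification, it agrees a.e.\ with the singular integral of $R_n$.

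Subtracting from $\zeta(T_n-Me_n)$ its average on each cube, we write $R_n=R_n^0+\sum_{Q\in\mathcal F_n}R_n^Q$. Here $\|R_n^0\|_1\to0$, $\sum_Q\|R_n^Q\|_1\le C$, and $R_n^Q$ has mean zero and vanishes outside $\pi(Q)$. Since the cubes are uniformly small, $R_n$ and $\mathcal KR_n$ tend to $0$ as distributions.

The operator $\mathcal K$ is of weak type $(1,1)$ on $\R^{N-1}$, and the gradient of its kernel is $O(|x|^{-N})$ \cite{St}. Thus $\mathcal KR^0_n\to0$ in measure. For large $\lambda$, the $L^1$ norm of $\sum_Q\mathcal KR_n^Q$ outside $\bigcup_Q\pi(\lambda Q)$ is at most $C/\lambda$. For fixed $\lambda$, the measure of this union tends to $0$. Therefore $\mathcal KR_n\to0$ in measure.
\end{proof}

The next result says that the stress carried by a set of small content has, on average, rank at most $N-2$. It is a sequential counterpart of the dimension estimates of \cite{ADHR}. Related quantitative results appear in \cite{GR,FT,DGPR}. The closest is \cite{DGPR}, which requires a uniform lower bound on the rank that does not hold here.

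\begin{proposition}\label{thin}
For every $\delta>0$ there is $\beta=\beta(N,\delta)>0$ with the following property. Let $Q^0$ be a cube, let $(T,e,W)$ be admissible in $3Q^0$, and let $F\subset Q^0$ be measurable with $\h(F)\le\beta\,\ell(Q^0)^{N-1}$. Then there is a family $\mathcal G$ of disjoint cubes in $3Q^0$ such that
$$\sum_{Q\in\mathcal G}\ell(Q)^{N-1}\le\delta\,\ell(Q^0)^{N-1},\qquad e\Big(F\setminus\bigcup\mathcal G\Big)+\sum_{Q\in\mathcal G}\lambda_2(T(Q))\le\delta\,e(3Q^0).$$
In particular, $W(F)\le\delta\,e(3Q^0)$.
\end{proposition}

\begin{proof}
The last assertion follows from the first and \eqref{l2}. Normalize $\ell(Q^0)=e(3Q^0)=1$, and extend $e$ and $T$ by zero. Put $\gamma=\delta/8N$, where we may assume $\delta<1$. Write $M_Q=T(Q)/e(Q)$, and call $Q$ \emph{centred} if $e((1-\gamma)Q)\ge(\gamma/4)^{N-1}e(Q)>0$. For a family $\mathcal F$ of disjoint subcubes of $Q$, set
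$${\rm err}(Q,\mathcal F)=e\Big(Q\setminus\bigcup\mathcal F\Big)+\sum_{Q'\in\mathcal F}|M_{Q'}-M_Q|^2e(Q').$$

\emph{Step 1.} We claim that there is $\tau=\tau(N,\delta)>0$ such that $\lambda_2(M_Q)\le\delta/2$ whenever $Q\subset3Q^0$ is centred and, for some $\mathcal F$,
\begin{equation}\label{one}
\sum_{Q'\in\mathcal F}\ell(Q')^{N-1}\le\tau\,\ell(Q)^{N-1},\qquad{\rm err}(Q,\mathcal F)\le\tau\,e(Q).
\end{equation}
Otherwise, take counterexamples with $\tau\to0$, normalized so that $Q=Q_1$ and $e_n(Q_1)=1$. We may assume that $T_n(Q_1)\to M$, with $\lambda_2(M)\ge\delta/2$. By the Cauchy-Schwarz inequality, Lemma \ref{const} applies. Take $\zeta\ge0$ equal to $1$ on $(1-\gamma)Q_1$. Then $f_n\to0$ in measure by \eqref{one}, while $\int f_n\ge(\gamma/4)^{N-1}$ and the supports are bounded. This contradicts the lemma.

\emph{Step 2.} Let $L$ and $J$ be large, to be chosen later. Consider a translate of the grid of dyadic cubes of side at most $1$, and let $\Theta(Q)=e(Q)/\ell(Q)^{N-1}$. For $j\ge1$, let $\mathcal S_j$ be the family of maximal dyadic cubes with $\Theta>L^{2j}$. Let $\mathcal C_j$ be the family of maximal elements among the dyadic cubes $Q$ such that
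\begin{equation}\label{Cj}
Q\text{ is centred},\qquad\Theta(Q)>L^{2j},\qquad\Theta(\hat Q)\le2^{N-1}L^{2j+1}\ \text{ for all dyadic }\hat Q\supseteq Q .
\end{equation}
Each cube of $\mathcal C_j$ lies in a cube of $\mathcal S_j$. If $L>2^{N-1}$, a cube of $\mathcal S_{j+1}$ that meets $Q\in\mathcal C_j$ is contained in $Q$. The family $\mathcal F(Q)$ of these cubes satisfies
$$\sum_{Q'\in\mathcal F(Q)}\ell(Q')^{N-1}\le L^{-2j-2}e(Q)\le2^{N-1}L^{-1}\ell(Q)^{N-1},$$
which is the first condition in \eqref{one} if $L$ is large. We claim that
\begin{equation}\label{pack}
\sum_{j\ge1}\sum_{Q\in\mathcal C_j}{\rm err}(Q,\mathcal F(Q))\le N+1 .
\end{equation}
The sets $Q\setminus\bigcup\mathcal F(Q)$ are pairwise disjoint, so they contribute at most $1$. For $Q\in\mathcal C_j$, let $m_Q$ equal $M_{Q'}-M_Q$ on each $Q'\in\mathcal F(Q)$, equal $T/e-M_Q$ on the rest of $Q$, and vanish outside $Q$. It has mean zero for $e\,dx$, and it is constant on every cube of $\mathcal C_i$ with $i>j$. So the functions $m_Q$ are pairwise orthogonal in $L^2(e\,dx)$. Moreover $\langle T/e,m_Q\rangle=\|m_Q\|^2$. Bessel's inequality gives $\sum\|m_Q\|^2\le\|T/e\|^2\le N$, and \eqref{pack} follows.

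\emph{Step 3.} Let $F'$ be the set of $x\in F$ such that $e(Q_r(x))<L^{2J+1}r^{N-1}$ for all $r>0$. By the definition of $\h$, we have $e(F')\le2^{N-1}L^{2J+1}\beta$. For $x\in F\setminus F'$ and $1\le j\le J$, let $r_j(x)$ be the largest $r$ with $e(Q_r(x))\ge L^{2j+1}r^{N-1}$. It does not depend on the grid. Let $Q^j(x)$ be the dyadic cube containing $x$ with side $\ell\in[r_j/\gamma,2r_j/\gamma)$; here $\ell\le1$ if $L$ is large.

Suppose that $\dist(x,\partial Q^j(x))\ge\gamma\ell$. Then $Q_{r_j}(x)\subset(1-\gamma)Q^j(x)$. Also, every dyadic cube $\hat Q\supseteq Q^j(x)$ lies in $Q_{2\ell(\hat Q)}(x)$. By the maximality of $r_j$, the cube $Q^j(x)$ then satisfies \eqref{Cj} if $L>(2/\gamma)^{N-1}$, so $x\in\bigcup\mathcal C_j$.

Translate the grid by a vector chosen uniformly in $[0,1]^N$. For given $x$ and $j$, the distance condition fails with probability at most $2N\gamma$. By Fubini's theorem and \eqref{pack}, there are a grid and an index $j\le J$ such that
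$$e\Big(F\setminus\bigcup\mathcal C_j\Big)+\frac1\tau\sum_{Q\in\mathcal C_j}{\rm err}(Q,\mathcal F(Q))\le2^{N-1}L^{2J+1}\beta+2N\gamma+\frac{N+1}{\tau J}.$$
Choose $L$, then $J$, then $\beta$, so that $L^{-2}\le\delta$ and the right-hand side is at most $\delta/2$. Let $\mathcal G$ consist of the cubes of $\mathcal C_j$ that meet $Q^0$ and satisfy \eqref{one} with $\mathcal F=\mathcal F(Q)$. Then $e(F\setminus\bigcup\mathcal G)\le\delta/2$ and $\sum_{\mathcal G}\ell(Q)^{N-1}\le L^{-2}$. Step 1 gives $\sum_{\mathcal G}\lambda_2(T(Q))\le\delta/2$.
\end{proof}

\section{Analysis of the discrepancy}\label{sec4}

In this section we work in the stretched variables. We measure the distance to the optimal profile by
$$\mathcal D_v(y)=\inf_\Pi\sup_{B_2(y)}|v-q_\Pi| .$$

\begin{definition}
A {\rm blow-up} is a locally uniform limit $v=\lim v_n$, where $(U_n,v_n)$ solve \eqref{S} on balls exhausting $\R^N$, with $0\le v_n\le1$, $\eta_n\to0$ and $\sqrt{\eta_n}\|U_n\|_\infty\to0$. A connected component $G$ of $\{v>0\}$ is {\rm stress free} if $\nabla U_n\to0$ in $L^2_{\rm loc}(G)$.
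\end{definition}

By Lemma \ref{grad}, a blow-up is Lipschitz with a dimensional constant, and $\nabla U_n$ is locally bounded in $\{v>0\}$. By \eqref{S}, $\Delta v\ge-z$ in $\R^N$, with equality in stress-free components.

The next lemma assumes nothing about the stress outside $G$. Similar inequalities for signed sums of phases occur in segregation problems \cite{CTV}.

\begin{lemma}\label{super}
Let $G$ be a stress-free component of a blow-up $v$. Set $\tilde v=v$ in $G$ and $\tilde v=-v$ elsewhere. Then
$$(1-\Delta)\tilde v\ge2\,\one_G-1\quad\text{in }\mathcal D'(\R^N).$$
\end{lemma}

\begin{proof}
For $\delta>0$, the function $(v-\delta)_+\one_G$ locally equals $0$ or $(v-\delta)_+$, so its Laplacian is at least $-1$. The same is then true of $v\one_G$. Hence $\Delta\tilde v=2\Delta(v\one_G)-\Delta v$ is a Radon measure. The inequality holds in $G$, where $\Delta v=-z$, and outside $\overline G$, where $\Delta v\ge-z$. Since $\tilde v=0$ on $\partial G$, it remains to prove that $\Delta\tilde v\le\LL^N$ on $\partial G$.

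Fix $y_0\in G$ and let $d_n$ be given by Lemma \ref{grad}. A subsequence of $1-d_n$ converges locally uniformly to a Lipschitz function $b$ with $\Delta b\le1$. Since $G$ is stress free, $U_n-U_n(y_0)\to0$ locally uniformly in $G$. So \eqref{dist} gives $b=v$ in $G$ and $b\ge-v$ everywhere. Thus $f=b-\tilde v$ is nonnegative and Lipschitz, it vanishes on $\overline G$, and $\Delta f$ is a measure. For $0\le\zeta\in C^\infty_c(\R^N)$,
$$\int\zeta\,(1-f/\delta)_+\,d\Delta f\ge-\int(1-f/\delta)_+\nabla\zeta\cdot\nabla f .$$
The right-hand side tends to $0$ with $\delta$, so $\Delta f\ge0$ on $\{f=0\}$. Therefore $\Delta\tilde v\le\Delta b\le\LL^N$ on $\partial G$.
\end{proof}

Let $\Gamma$ be the kernel of $(1-\Delta)^{-1}$ on $\R^N$. It is positive, radial and exponentially decaying, with integral $1$. For a half-space $H$ we have $|\Gamma*(2\,\one_H-1)|=q_{\partial H}$. Lemma \ref{super} and the maximum principle give
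\begin{equation}\label{convex}
\tilde v\ge\Gamma*(2\,\one_G-1),\qquad\text{and so}\qquad\Gamma*\one_G\le\tfrac12\ \text{ on }\partial G .
\end{equation}
This is the nonlocal mean convexity announced above. We exploit it by a contact-set argument of Alexandrov-Bakelman-Pucci type, in the spirit of Savin \cite{Sav}.

\begin{lemma}\label{ABP}
There are $c_*,C_*>0$, depending only on $N$, such that for all $s>0$ and $k\ge1$ the following holds for all $\rho\ge\rho_0(N,s,k)$. Let $v$ be a blow-up with a stress-free component $G\supset B_\rho$, and assume that $z\ge s$ at some point of $B_{6N\rho}$. Then $B_{C_*\rho}$ contains at least $c_*\rho^{N-1}$ points $w$, at mutual distances at least $2$, such that $v(w)=0$ and $\mathcal D_v\le s/2$ on $B_{k+1}(w)$.
\end{lemma}

\begin{proof}
For large $\rho$, the set $G$ cannot contain $B_{7N\rho}$, since \eqref{convex} would then give $v>1-s$ in $B_{6N\rho}$. For $y\in B_{\rho/2}$, choose a nearest point $w(y)$ of $\partial G$. Let $B^y\subset G$ be the open ball centred at $y$ with $w(y)$ on its boundary. Its radius lies in $[\rho/2,C\rho]$. Let $H^y\supset B^y$ be the tangent half-space at $w(y)$.

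The set $H^y\setminus B^y$ occupies a fraction at most $Ct/\rho$ of the sphere $\partial B_t(w(y))$. Hence $\Gamma*\one_{B^y}(w(y))\ge\frac12-C/\rho$. By \eqref{convex}, $\Gamma*\one_{G\setminus B^y}(w(y))\le C/\rho$, and therefore
\begin{equation}\label{sym}
|(G\triangle H^y)\cap B_4(w(y))|\le C/\rho .
\end{equation}

We first count the contact points. If $|w(y')-w(y)|\le2$, then \eqref{sym} gives $|(H^y\triangle H^{y'})\cap B_2(w(y))|\le C/\rho$. Comparing the first moments of the two half-spaces in this ball, we see that their normals differ by at most $C/\rho$. So $y'$ lies within distance $C$ of the line through $y$ and $w(y)$, and all such $y'$ lie in a set of volume at most $C\rho$. Consequently a maximal $2$-separated subset of $\{w(y):y\in B_{\rho/2}\}$ has at least $c_*\rho^{N-1}$ elements.

Now fix $w=w(y)$ and let $f=\tilde v-\Gamma*(2\,\one_{B^y}-1)$. This function is nonnegative and Lipschitz with a dimensional constant. It satisfies $(1-\Delta)f\ge0$ and $f(w)\le C/\rho$. By the Arzel\`a-Ascoli theorem and the strong maximum principle, $\sup_{B_{k+3}(w)}f\to0$ as $\rho\to\infty$, uniformly in $v$, $G$ and $y$. The same is true of $\Gamma*\one_{H^y\setminus B^y}$. Since $v=|\tilde v|$, we get $|v-q_{\partial H^y}|\le s/2$ on $B_{k+3}(w)$ for large $\rho$.
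\end{proof}

\begin{proposition}\label{profile}
Let $0<s<1/2$ and $\Omega'\Subset\Omega$, and set
$$\mathcal B=\mathcal B_{\e,s}=\{y\in\Omega'/2\e:\ z(y)\ge s,\ \mathcal D_v(y)\ge s\}.$$
Then $\e^{N-1}|\mathcal B_{\e,s}|\to0$.
\end{proposition}

\begin{proof}
We may assume that $\Omega'$ is a cube with $3\Omega'\Subset\Omega$. Suppose that $|\mathcal B|\ge c\,\e^{1-N}$ along a subsequence, and let $\mathsf d=\dist(\cdot,\mathcal B)$. Constants may depend on $s$ and on the sequence. Unless indicated, they do not depend on the parameters $k$ and $\rho$ below.

\emph{Step 1: choice of a cube.} After a further extraction, the limits
$$m_k=\lim_{\e\to0}\e^{N-1}\,\mathsf e(\{k\le\mathsf d<k+1\}),\qquad k=0,1,2,\dots,$$
exist, and $\sum m_k<\infty$. Choose $1\le\phi_k\uparrow\infty$ with $\sum\phi_km_k<\infty$, and put $\phi=\phi_{\lfloor\mathsf d\rfloor}$. If $R=R_\e\to\infty$ slowly enough, then $\e R\to0$ and
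$$\int_{\{\mathsf d<3NR\}}\phi\,\mathsf e\le C\e^{1-N}.$$

Consider the cubes $Q$ of a grid of side $R$ that meet $\mathcal B$, and let $\Lambda$ be large. The cubes with $\int_{3Q}\phi\,\mathsf e>\Lambda|\mathcal B\cap Q|$ contain a part of $\mathcal B$ of volume at most $C\e^{1-N}/\Lambda$. The union of the cubes with $\int_{3Q}\phi\,\mathsf e>\Lambda R^{N-1}$ has content at most $C/\Lambda$ in the original variables. Since $z\ge s$ on $\mathcal B$, Proposition \ref{thin}, applied in $3\Omega'$, shows that this union contains less than half of $\mathcal B$ if $\Lambda$ is large. So, for a fixed $\Lambda$, there is a cube $Q=Q^\e$ with
\begin{equation}\label{cube}
0<\int_{3Q}\phi\,\mathsf e\le\Lambda\min\{R^{N-1},\,|\mathcal B\cap Q|\}.
\end{equation}
Then $\int_{\mathcal B\cap Q}z^2\ge s^2\Lambda^{-1}\mathsf e(3Q)$. Proposition \ref{thin}, now applied in $3Q$, gives
\begin{equation}\label{content}
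\h(\mathcal B\cap Q)\ge cR^{N-1}.
\end{equation}

By \eqref{nondeg} and \eqref{cube},
\begin{equation}\label{cover}
\{z\ge s\}\cap\tfrac52Q\ \text{ is covered by }CR^{N-1}\text{ balls of radius }2 .
\end{equation}
Hence $|\{\mathsf d<k\}\cap2Q|\le C_kR^{N-1}$. On $\{\mathsf d\ge k\}\cap2Q$, the energy is at most $\Lambda R^{N-1}/\phi_k$. The Cauchy-Schwarz inequality gives $\int_{2Q}\sqrt{\mathsf e}\le C_kR^{N-1}+C\phi_k^{-1/2}R^{N-1/2}$ for every $k$, that is,
\begin{equation}\label{flux}
\int_{2Q}\sqrt{\mathsf e}=o(R^{N-1/2}).
\end{equation}

\emph{Step 2: a large region with little elastic energy.} For $t\in\R$, let $\varphi_t=\chi(v)\,(\sqrt R-|U-t|)_+\one_Q$. By \eqref{cover}, \eqref{chi}, \eqref{cube} and \eqref{flux},
$$\int_\R\|\varphi_t\|_1\,dt=R\int_Q\chi(v)\ge\tfrac12R^{N+1},\qquad\int_\R|D\varphi_t|(\R^N)\,dt\le CR^N .$$
The Sobolev and H\"older inequalities give $\|\varphi_t\|_1\le C|\{\varphi_t>0\}|^{1/N}|D\varphi_t|(\R^N)$. So there is $t=t_\e$ with
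\begin{equation}\label{vol}
|\{|U-t|<\sqrt R\}\cap Q|\ge cR^N .
\end{equation}
Let $Z=\{|U-t|<4\sqrt R\}$. Test the first equation of \eqref{S} with the truncation of $U-t$ at $\pm4\sqrt R$, multiplied by a cut-off between $\frac32Q$ and $2Q$. By \eqref{flux},
\begin{equation}\label{cacc}
\int_{Z\cap\frac32Q}a|\nabla U|^2\le CR^{-1/2}\int_{2Q}\sqrt{\mathsf e}=o(R^{N-1}).
\end{equation}

\emph{Step 3: the boundary of this region.} Fix $k$, and then fix $\rho\ge1$ as in Lemma \ref{ABP}. Divide $Q$ into equal cubic cells $P$, with centres $y_P$ and side between $2\rho$ and $3\rho$. Call $P$ \emph{sound} if $z<s$ on $\overline P$, and let $U_P$ be the average of $U$ on $P$. Define $\varphi=0$ on the unsound cells, and
$$\varphi=\min\big\{1,\ (3-R^{-1/2}|U_P-t|)_+\big\}\quad\text{on each sound cell }P .$$
On a sound cell $|\nabla U|\le2\sqrt{\mathsf e}\le C$, so $U$ oscillates by at most $C\rho=o(\sqrt R)$. By \eqref{cover}, the unsound cells have total volume $o(R^N)$. So \eqref{vol} shows that $\varphi=1$ on a set of volume at least $cR^N/2$. Also $\varphi=0$ a.e.\ on $\mathcal B\cap Q$. Lemma \ref{box} and \eqref{content} give $|D\varphi|(Q)\ge cR^{N-1}$.

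A face between two sound cells $P,P'$ contributes at most $CR^{-1/2}\int_{P\cup P'}|\nabla U|$ to $|D\varphi|(Q)$. By \eqref{flux}, these faces contribute $o(R^{N-1})$ in total. Hence at least $c(R/\rho)^{N-1}$ sound cells satisfy $|U_P-t|\le3\sqrt R$ and are adjacent to an unsound cell.

Let $\lambda=\lambda_\e\to\infty$ so slowly that $\lambda=o(R)$ and that $\lambda^{N+1}$ times the left-hand side of \eqref{cacc} is still $o(R^{N-1})$. By Chebyshev's inequality, for small $\e$ at least half of the cells just found satisfy
\begin{equation}\label{sel}
\int_{Z\cap B_\lambda(y_P)}a|\nabla U|^2\le1/\lambda .
\end{equation}
We call these cells \emph{selected}.

\emph{Step 4: conclusion.} We claim that, for a dimensional constant $c>0$ and all small $\e$, every selected cell satisfies
\begin{equation}\label{gain}
\mathsf e\big(B_{(C_*+1)\rho}(y_P)\cap\{\mathsf d\ge k\}\big)\ge c\rho^{N-1}.
\end{equation}
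It suffices to show that any sequence of selected cells, with $\e\to0$, has a subsequence along which \eqref{gain} holds. Translate $y_P$ to the origin and extract a blow-up $v^\infty$. Then $v^\infty\ge1-s$ on $B_\rho$, and $v^\infty\le1-s$ at some point of $B_{6N\rho}$. Let $G$ be the component of $\{v^\infty>0\}$ containing $B_\rho$.

Since $\nabla U$ is locally bounded in the connected open set $G$, so is $U-U_P$. Every compact subset of $G$ is therefore eventually contained in $Z$, and \eqref{sel} shows that $G$ is stress free. Let $w$ be one of the finitely many points given by Lemma \ref{ABP}. For small $\e$ we have $z(w)\ge1/2$ and $\mathcal D_v<s$ on $B_{k+1}(w)$. Thus $\mathsf d\ge k$ on $B_1(w)$, and $\mathsf e(B_1(w))\ge c(N)$ by \eqref{nondeg}. These balls are disjoint, which proves \eqref{gain}.

The balls in \eqref{gain} lie in $3Q$, and their overlap is bounded by a dimensional constant. Summing over the selected cells and using \eqref{cube}, we obtain
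$$cR^{N-1}\le\mathsf e(3Q\cap\{\mathsf d\ge k\})\le\Lambda R^{N-1}/\phi_k,$$
with $c>0$ independent of $k$. This is impossible for large $k$.
\end{proof}

\begin{proposition}\label{equi}
Assertion {\rm(i)} of Theorem \ref{thm1} holds. Moreover, for all $s>0$ and $\Omega'\Subset\Omega$,
\begin{equation}\label{layer}
\int_{\Omega'\cap\{v_\e\le1-s\}}\big(|\xi_\e|+a_\e|\nabla u_\e|^2\big)\,dx\to0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $f=\big||\nabla v|^2-z^2\big|+a|\nabla U|^2$. We first note that
$$f(B_1(y))\le\omega(\mathcal D_v(y))$$
for a bounded nondecreasing function $\omega$ with $\omega(0^+)=0$. Indeed, consider solutions with $\mathcal D_{v_n}(0)\to0$. A subsequence of $v_n$ converges on $B_2$ to some $q_\Pi$, or to $1$. Away from $\Pi$, the Laplacians $\Delta v_n$ are bounded, so the convergence is in $C^1_{\rm loc}$. There, the nonnegative functions $v_n|\nabla U_n|^2=\Delta v_n+z_n$ tend to $0$ as distributions, hence in $L^1_{\rm loc}$. Since $|\nabla q_\Pi|=1-q_\Pi$ and $f_n\le C$, we get $f_n(B_1)\to0$.

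Let $\Omega'\Subset\Omega''\Subset\Omega$ and $A=\{z\ge s/2\}\cap\Omega''/2\e$, so that $|A|\le C_s\e^{1-N}$. The set $A$ contains a ball of radius $c(s)\le1$ around each point of $\{z\ge s\}\cap\Omega'/2\e$. By Fubini's theorem, for small $\delta>0$,
$$\int_{\{z\ge s\}\cap\Omega'/2\e}f\le C_s\int_Af(B_1(y))\,dy\le C_s\big(\omega(\delta)\e^{1-N}+|\mathcal B_{\e,\delta}|\big),$$
where $\mathcal B_{\e,\delta}$ is defined with $\Omega''$. Proposition \ref{profile} now gives \eqref{layer}.

By Lemma \ref{tails}, the set $\Omega'\cap\{v_\e>1-\delta\}$ carries phase-field energy at most $C\delta+o(1)$. Together with \eqref{layer}, this gives $\xi_\e\to0$ in $L^1(\Omega')$. Together with Proposition \ref{profile} and the bound $\mathsf e\le C$, it gives the second part of (i).
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec5}

By Proposition \ref{equi}, $W_\e\overset{\star}{\wto}\mu/2$.

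We use the following consequence of the Marstrand-Mattila criterion \cite[Section 2]{DDG}. Let a Radon measure have positive lower and finite upper $(N-1)$-density almost everywhere. Assume that, at almost every $x$, all its tangent measures are invariant under translations along a hyperplane depending only on $x$. Then the measure is $(N-1)$-rectifiable.

\begin{lemma}\label{rect}
Assertion {\rm(ii)} holds, and $\frac{dT}{d\mu}\,\nu=0$ $\mu$-a.e.
\end{lemma}

\begin{proof}
A compact $\HH^{N-1}$-null set has open neighbourhoods $O$ of arbitrarily small content. Since $\mu(O)\le2\liminf W_\e(O)$, Proposition \ref{thin} shows that $\mu\ll\HH^{N-1}$. In particular, the upper density of $\mu$ is finite $\mu$-a.e.

For $\mu$-a.e.\ $x$ there is $c>0$ such that $\mu(Q_r)\ge cE(Q_r)$ and $E(Q_r)\ge cr^N$ for small $r$, where $Q_r=Q_r(x)$. Suppose that the lower density of $\mu$ vanishes at such a point. Start from a radius where $r^{1-N}E(Q_r)$ is small, and divide it by $4$ as long as $E(Q_{r/4})<4^{-N-1}E(Q_r)$. The density ratio decreases at each step, and the process stops because $E(Q_r)\ge cr^N$. We obtain $r_i\to0$ with
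$$E(Q_{4r_i})\le4^{N+1}E(Q_{r_i})=o(r_i^{N-1}).$$
For fixed $i$ and small $\e$, it follows that $W_\e(Q_{r_i})\ge c'e_\e(Q_{3r_i})$, with $c'>0$ independent of $i$. By Lemma \ref{tails}, there is $s>0$, independent of $i$, such that $F=Q_{r_i}\cap\{v_\e\le1-s\}$ satisfies $W_\e(F)\ge\frac12c'e_\e(Q_{3r_i})$. But \eqref{nondeg} and a covering argument give $\h(F)\le C_sW_\e(Q_{3r_i})\le C_sE(Q_{4r_i})$. For large $i$, this contradicts Proposition \ref{thin}. So the lower density is positive $\mu$-a.e.

Finally, $\mu$-a.e.\ $x$ is a Lebesgue point, with respect to $E$, of $M=dT/dE$ and of $d\mu/dE$, and
$$2\lambda_2(M(x))\ge\frac{d\mu}{dE}(x)>0 .$$
Blowing up $\dive T=0$ shows that every tangent measure $\mu_0$ of $\mu$ at $x$ satisfies $M(x)\nabla\mu_0=0$. So $\mu_0$ is invariant along the range of $M(x)$, which has dimension at least $N-1$. The criterion gives rectifiability. Then $\mu_0$ is a multiple of $\HH^{N-1}\res\nu(x)^\perp$, and $M(x)\nabla\mu_0=0$ means $M(x)\nu(x)=0$. The statements about $J_u$ follow from \eqref{comp}, after changing $K$ and $\theta$ on a null set.
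\end{proof}

For $b\in\R^N$, write $T^{\rm el}(b)=|b|^2\Id-2b\otimes b$, and set $T'=T-T^{\rm el}(\nabla u)$. For $N=2$, it is shown in \cite{BRR} that $\sigma$ is singular, using the $L^2$-differentiability of planar $BV$ functions. This tool is not available for $N\ge3$, and we use the following substitute.

\begin{lemma}\label{ac}
The density of $T'$ with respect to $\LL^N$ is positive semidefinite a.e.
\end{lemma}

\begin{proof}
Let $x$ be a point of approximate differentiability of $u$ and a Lebesgue point of $\nabla u$ and of the densities of $E$ and $T$. Assume also that the singular part of $E$, which contains $\mu$, has density zero at $x$. Almost every point has these properties. Let $b=\nabla u(x)$ and $r_n\to0$. Choose $\e_n\to0$ fast enough, and set
$$u_n(y)=\frac{u_{\e_n}(x+r_ny)-u(x)}{r_n},\qquad g_n(y)=u_n(y)-b\cdot y .$$
Let $v_n,a_n,p_n,e_n,T_n$ be the corresponding quantities evaluated at $x+r_ny$. On $Q_4$ we then have
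\begin{gather*}
g_n\to0\ \text{ and }\ v_n\to1\ \text{ in measure},\qquad a_n\nabla g_n\wto0\ \text{ in }L^2,\\
e_n(Q_4)\le C,\qquad p_n(Q_4)\to0,\qquad T_n\overset{\star}{\wto}\frac{dT}{d\LL^N}(x)\,\LL^N .
\end{gather*}
Let $\bar g_n$ be the truncation of $g_n$ at $\pm1$. Testing $\dive(a_n\nabla u_n)=0$ with $\zeta\bar g_n$, $\zeta\in C^1_c(Q_4)$, gives
$$\int_{\{|g_n|<1\}}\zeta a_n|\nabla g_n|^2=-\int\bar g_n\,a_n\nabla u_n\cdot\nabla\zeta-\int_{\{|g_n|<1\}}\zeta\,b\cdot a_n\nabla g_n\to0 .$$
With $F_n=Q_1\cap\{|g_n|\ge1\}$, it follows that $\int_{Q_1\setminus F_n}|T_n-T^{\rm el}(b)|\to0$.

The functions $\varphi_n=\chi(v_n)(1-|g_n|)_+$ tend to $1$ in measure and vanish on $F_n$. By \eqref{chi} and the previous estimate, $\int_{Q_1}|\nabla\varphi_n|\to0$. So $\h(F_n)\to0$ by Lemma \ref{box}. Let $\mathcal G_n$ be the families given by Proposition \ref{thin}, with $\delta_n\to0$. For $0\le\zeta\in C_c(Q_1)$, writing $y_Q$ for the centre of $Q$, we get
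$$\int\zeta\,\big(T_n-T^{\rm el}(b)\big)=\sum_{Q\in\mathcal G_n}\zeta(y_Q)\,T_n(Q)+o(1).$$
By \eqref{l2}, the limit is positive semidefinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
It remains to prove \eqref{limit} and (iv).

\emph{The limit equation.} The linear algebra is of the kind used in \cite{AS,BRR}. By \eqref{comp}, lower semicontinuity and equi-partition,
$$T'=(\sigma+\mu)\Id-2G',\qquad G'\ge0,\qquad\Tr G'=\sigma+\mu/2 ,$$
for a matrix-valued measure $G'$. Therefore, in the sense of densities,
\begin{equation}\label{alg}
T'\le(\sigma+\mu)\Id,\qquad\lambda_1(T')+\lambda_2(T')\ge\mu,\qquad\Tr T'=(N-2)\sigma+(N-1)\mu .
\end{equation}
Set $S=T'-(\Id-\nu\otimes\nu)\mu$, so that $\Tr S=(N-2)\sigma$. We claim that
\begin{equation}\label{Sbound}
0\le S\le\sigma\,\Id .
\end{equation}

Consider first the part absolutely continuous with respect to $\mu$. There $T'\nu=0$, by Lemma \ref{rect}. If $\tau\perp\nu$ is a unit vector, $T'\tau\cdot\tau$ is thus the trace of $T'$ on the plane spanned by $\tau$ and $\nu$. So \eqref{alg} gives $\mu\le T'\tau\cdot\tau\le\sigma+\mu$, which is \eqref{Sbound}.

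On the part singular with respect to $\mu$, we have $S=T'\le\sigma\,\Id$, and we need only show that $T'\ge0$. For the part absolutely continuous with respect to $\LL^N$, this is Lemma \ref{ac}. On the remaining part $T'=T$. By \cite[Corollary 1.13]{DR}, the singular part of a divergence-free matrix-valued measure has a density of rank at most $N-1$. A symmetric matrix with $\lambda_1+\lambda_2\ge0$ and a zero eigenvalue is positive semidefinite. This proves \eqref{Sbound}.

Thus $S=A\sigma$ with $0\le A\le\Id$ and $\Tr A=N-2$. The polytope $\{t\in[0,1]^N:\sum t_i=N-2\}$ has its vertices in $\{0,1\}^N$. Using a Borel eigenbasis of $A$, we can therefore write $A(x)$ as the barycentre of a probability measure $V_x$ on $\mathbf G_{N-2}$, depending measurably on $x$. With $V=\sigma\otimes V_x$, the equation $\dive T=0$ is \eqref{limit}.

\emph{Integrality.} The pair
\begin{equation}\label{resc}
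\big(r^{-1/2}u_\e(x+r\,\cdot),\ v_\e(x+r\,\cdot)\big)
\end{equation}
is a critical point with parameters $\e/r$ and $\eta_\e$. Up to a translation, it gives the same solution of \eqref{S} as $(u_\e,v_\e)$.

Let $x$ be a $\mu$-typical point with $d\sigma/d\mu=0$. Write $\theta=\theta(x)$, and choose coordinates $y=(y',y_N)$ in which the tangent plane is $\Pi=\{y_N=0\}$, with projection $\pi$. A diagonal argument in \eqref{resc} gives critical points $(u_n,v_n)$ on $Q_4$, with parameters $\e_n\to0$, such that
$$a_n|\nabla u_n|^2+|\xi_n|\to0\ \text{ in }L^1,\qquad p_n\overset{\star}{\wto}\theta\,\HH^{N-1}\res\Pi,\qquad T_n\overset{\star}{\wto}\theta\,\pi\,\HH^{N-1}\res\Pi .$$
The $(N,N)$ entry of $T_n$ equals $2\e_n|\nabla'v_n|^2+o(1)$ in $L^1$, so $\e_n|\nabla'v_n|^2\to0$ in $L^1(Q_1)$. Consequently
\begin{equation}\label{flat}
T_n-\pi e_n\to0,\qquad0\le p_n-(1-v_n)|\partial_Nv_n|\to0\qquad\text{in }L^1(Q_1).
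\end{equation}
Let $I=[-\frac14,\frac14]$. Lemma \ref{const}, with empty families, shows that along a subsequence $\int_Ip_n(y',y_N)\,dy_N\to\theta$ in measure on $I^{N-1}$.

Fix $0<s<1/4$. Call $y'\in I^{N-1}$ \emph{exceptional} if the segment $\{y'\}\times I$ contains a point where $s\le v_n\le1-s$ and $\partial_Nv_n=0$, or if $v_n\le1-s$ at one of its ends. In the stretched variables, $\Delta v$ is bounded on $\{v>s/2\}$, so $\nabla v$ is uniformly H\"older near a point of the first kind. Such a point is thus the centre of a ball of radius $c_s\e_n$ on which $p_n-(1-v_n)|\partial_Nv_n|\ge c_s/\e_n$. Similarly, $p_n\ge c_s/\e_n$ on such a ball around an end of the second kind, and this ball is far from $\Pi$. By \eqref{flat} and a covering argument, the measure of the exceptional set tends to $0$.

If $y'$ is not exceptional, $v_n(y',\cdot)$ crosses the interval $[s,1-s]$ monotonically, an even number of times. Since $2\int_s^{1-s}(1-t)\,dt=1-2s$,
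$$\int_I\one_{\{s\le v_n\le1-s\}}(1-v_n)|\partial_Nv_n|\,dy_N\in(1-2s)\mathbb Z .$$
By Lemma \ref{tails} and $\xi_n\to0$, the integral of $p_n$ over $I^N\setminus\{s\le v_n\le1-s\}$ is at most $Cs+o(1)$. Chebyshev's inequality and \eqref{flat} now give $\dist(\theta,(1-2s)\mathbb Z)\le Cs$. Letting $s\to0$ proves (iv).
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec6}

The density bound implies that $\sigma\ll\HH^{N-1}$. It also implies that
\begin{equation}\label{frost}
e_\e(F)\le C\Lambda\,\h(F)
\end{equation}
for measurable $F\subset Q_r(x)$, when $r$ is small compared with $\dist(x,\partial\Omega)$.

We use the Poincar\'e inequality of De Giorgi, Carriero and Leaci \cite[Theorem 4.14]{AFP} in the following form. If $g\in SBV^2(B_r)$ and $\HH^{N-1}(J_g)\le c(N)r^{N-1}$, then there are a constant $m$ and a set $A$ with
$$|A|\le C\,\HH^{N-1}(J_g)^{N/(N-1)},\qquad\int_{B_r\setminus A}|g-m|^2\le Cr^2\int_{B_r}|\nabla g|^2 .$$

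\begin{lemma}\label{onJ}
Under the assumptions of Theorem \ref{thm2}, $\sigma$ is concentrated on $J_u$.
\end{lemma}

\begin{proof}
Let $x\in\Omega$ and $b\in\R^N$. For small $r$ with $r|b|^2\le1$, let $B=B_{Nr}(x)$ and
$$\mathcal E=\int_B|\nabla u-b|^2+\mu(B).$$
We claim that, for a small dimensional constant $c$,
\begin{equation}\label{exc}
\mathcal E\le c\,r^{N-1}\quad\Longrightarrow\quad\sigma(Q_r(x))\le C(N,\Lambda)\,\mathcal E .
\end{equation}

By the Poincar\'e inequality, there is an affine function $l$ with gradient $b$ such that $g=u-l$ satisfies $\int_B\min\{g^2,r\}\le Cr^2\mathcal E$. Let $g_\e=u_\e-l$. Take $\tau\in C^1(\R)$ with $0\le\tau'\le1$, $|\tau|\le2\sqrt r$, and $\tau(t)=t$ for $|t|\le\sqrt r$. Let $\zeta$ be a cut-off between $Q_r(x)$ and $B$. Test the first equation of \eqref{EL} with $\zeta\tau(g_\e)$, pass to the limit using \eqref{comp}, and integrate by parts the term containing $b\cdot\nabla\zeta$. This gives
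$$\lim_{\e\to0}\int\zeta\,\tau'(g_\e)\,a_\e|\nabla g_\e|^2=-\int\tau(g)\nabla g\cdot\nabla\zeta+\int\zeta\,b\cdot dD^j\tau(g)\le C\mathcal E .$$

The function $\varphi=\chi(v_\e)(1-g_\e^2/r)_+$ is at least $1/2$ on half of $Q_r(x)$, if $c$ and $\e$ are small. It vanishes on $F=Q_r(x)\cap\{|g_\e|\ge\sqrt r\}$. By \eqref{chi}, the Cauchy-Schwarz inequality and the two previous estimates, $\int_{Q_r(x)}|\nabla\varphi|\le C\mathcal E+o(1)$. Lemma \ref{box} and \eqref{frost} give $e_\e(F)\le C\mathcal E+o(1)$. Also $|b|^2|F|\le C\mathcal E+o(1)$. Hence
$$\limsup_{\e\to0}\int_{Q_r(x)}a_\e|\nabla g_\e|^2\le C\mathcal E .$$
Since $a_\e|\nabla g_\e|^2\overset{\star}{\wto}|\nabla g|^2+\sigma$, this proves \eqref{exc}.

At $\LL^N$-a.e.\ $x$, the choice $b=\nabla u(x)$ gives $\mathcal E=o(r^N)$. So $\sigma$ is singular with respect to $\LL^N$. Now take $b=0$. At $\sigma$-a.e.\ $x\notin J_u$, we have both $\mathcal E=o(r^{N-1})$ and $\mathcal E=o(\sigma(B))$. Moreover, at $\sigma$-a.e.\ point, $\sigma(B)\le C\sigma(Q_r(x))$ along some sequence $r\to0$. This contradicts \eqref{exc} unless $\sigma(\Omega\setminus J_u)=0$.
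\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{onJ}, $\sigma=\varsigma\,\HH^{N-1}\res J_u$ for some density $\varsigma$. Let $x$ be a typical point of $J_u$, with tangent plane $\Pi=\{y_N=0\}$. Then $\int_{B_r(x)}|\nabla u|^2=o(r^{N-1})$. Apply the Poincar\'e inequality to $r^{-1/2}u(x+r\,\cdot)$ on chains of balls that stay away from $\Pi$. It shows that on each side of $\Pi$ these functions, minus suitable constants, tend to $0$ in measure. The difference of the two constants diverges, because $u^+(x)\ne u^-(x)$.

A diagonal argument in \eqref{resc} therefore gives critical points $(u_n,v_n)$ on $Q_4$, satisfying \eqref{frost}, and constants $c_n^\pm$ with $|c_n^+-c_n^-|\to\infty$, such that
\begin{gather*}
u_n-c_n^\pm\to0\ \text{ in measure on }\{\pm y_N>0\},\\
p_n\overset{\star}{\wto}\HH^{N-1}\res\Pi,\qquad a_n|\nabla u_n|^2\overset{\star}{\wto}\varsigma(x)\,\HH^{N-1}\res\Pi .
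\end{gather*}
By \eqref{layer}, we may also assume that the elastic energy of $\{v_n\le1/2\}$ tends to $0$. Since the elastic energy concentrates on $\Pi$, we have $\int_{Q_3}\sqrt{a_n}|\nabla u_n|\to0$. Testing with truncations of $u_n-c_n^\pm$, as in \eqref{cacc}, shows that the elastic energy of $Q_1\cap\{|u_n-c_n^\pm|<1\}$ tends to $0$. It remains to treat
$$F_n=Q_1\cap\{v_n>1/2\}\cap\{|u_n-c_n^+|\ge1\}\cap\{|u_n-c_n^-|\ge1\}.$$

Let $w_n=v_n-v_n^2/2$, so that $w_n\le\sqrt{a_n}$ and $|\nabla w_n|\le p_n$. Let $\kappa_n^\pm=(1-|u_n-c_n^\pm|)_+$ and $\kappa_n^0=1-\kappa_n^+-\kappa_n^-$, which is nonnegative for large $n$. Then $w_n\kappa_n^\pm\to\frac12\one_{\{\pm y_N>0\}}$ in $L^1(Q_1)$, and $\int_{Q_1}w_n|\nabla\kappa_n^\pm|\to0$. By lower semicontinuity of the total variation,
$$\liminf_{n\to\infty}\int_{Q_1}\kappa_n^\pm|\nabla w_n|\ge\tfrac12 .$$
Since $p_n(Q_1)\to1$, it follows that $\int_{Q_1}\kappa_n^0|\nabla w_n|\to0$, and so $\int_{Q_1}|\nabla(w_n\kappa_n^0)|\to0$.

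The function $(1-3w_n\kappa_n^0)_+$ tends to $1$ in measure and vanishes on $F_n$. Lemma \ref{box} gives $\h(F_n)\to0$, and \eqref{frost} gives $e_n(F_n)\to0$. Thus $\varsigma(x)=0$, and $\sigma=0$. The remaining assertions follow from \eqref{comp} and \eqref{limit}.
\end{proof}

\end{document}
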